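\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wM}{\widetilde{\mathcal{M}}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{Lipschitz continuous exponential attractors \\ for the modified phase-field crystal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The modified phase-field crystal equation is obtained from the phase-field crystal equation by adding an inertial term $\beta\phi_{tt}$. Grasselli and Wu constructed exponential attractors $\MM_\beta$, $0\le\beta\le\beta_0$, that are H\"older continuous in $\beta$ with exponent $1/6$, in a norm that degenerates as $\beta\to0$. For arbitrary $\beta_0$, we construct a family that is Lipschitz continuous on all of $[0,\beta_0]$, in a $\beta$-independent Sobolev norm of any prescribed order. At $\beta=0$ the velocity is the one given by the limit equation. If that velocity is replaced by zero, as in the earlier theorem, the exponent in the degenerate norm is $1/2$. Both exponents are optimal. The main tool is an abstract construction of exponential attractors that passes from the maps to the attractors with no loss in the modulus of continuity and needs no spectral gap.
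\end{abstract}

\section{Introduction}

\noindent The subject of this paper is the modified phase-field crystal (MPFC) equation
\begin{equation}
\beta\phi_{tt}+\phi_t=\Delta[\Delta^2\phi+2\Delta\phi+f(\phi)],\qquad f(\phi)=\phi^3+(1-\epsilon)\phi,\label{e1}
\end{equation}
posed for $t>0$ on $Q=(0,1)^n$, $n\le3$, with periodic boundary conditions and initial data
\begin{equation}
\phi|_{t=0}=\phi_0,\qquad \phi_t|_{t=0}=\phi_1.\label{e2}
\end{equation}
The unknown $\phi$ represents an atomic density, $\epsilon$ measures the undercooling, and $\beta\ge0$ is a relaxation time.

For $\beta=0$ the second condition in \eqref{e2} is dropped, and \eqref{e1} becomes the phase-field crystal (PFC) equation of Elder et al.\ \cite{EKHG}. It is the $H^{-1}$ gradient flow of
\begin{equation}
E(\phi)=\int_Q\Big(\frac12|\Delta\phi|^2-|\nabla\phi|^2+\frac{1-\epsilon}2\phi^2+\frac14\phi^4\Big)dx.\label{EE}
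\end{equation}
Stefanovic, Haataja and Provatas \cite{SHP} added the inertial term in order to separate elastic from diffusive time scales. This is a singular perturbation: for $\beta>0$ there is no instantaneous smoothing, and the velocity has an initial layer of width $\beta$.

Global smooth solutions of \eqref{e1} were obtained by Wang and Wise \cite{WW}. For fixed $\beta>0$, Grasselli and Wu \cite{GW1} proved well-posedness in the energy space and the existence of global and exponential attractors. In \cite[Theorem 2.1]{GW2} they adapted the scaling method of Miranville, Pata and Zelik \cite{MPZ} to obtain exponential attractors with uniform dimension and rate of attraction such that
\begin{equation}
\dist^{\rm sym}_{\XX_0^{\beta_1}}(\MM_{\beta_1},\MM_{\beta_2})\le C(\beta_1-\beta_2)^{1/6},\qquad 0\le\beta_2<\beta_1\le\beta_0.\label{old}
\end{equation}
Here $\XX_0^\beta$ carries the norm $(\|\phi\|_{H^2}^2+\beta\|\phi_t\|_{H^{-1}}^2)^{1/2}$. We know of no later improvement of \eqref{old}.

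H\"older estimates are the usual outcome of the perturbation theory of exponential attractors; see \cite{FGMZ,EY,EMZ05,SZ}, the survey \cite{Z}, and \cite{BMS,CL} for recent instances. The standard constructions insert finitely many orbits into the attractor. Orbits of nearby systems may separate exponentially, and balancing this against the rate of attraction produces an exponent smaller than one, even if the maps depend smoothly on the parameter. A linear rate is known for inertial manifolds. Chepyzhov, Kostianko and Zelik \cite{CKZ} proved that the inertial manifolds of $\beta u_{tt}+u_t+Au=F(u)$ are Lipschitz continuous at $\beta=0$, provided that $A$ has a sufficiently large spectral gap and $\beta$ is small in terms of the eigenvalues at that gap.

We show that the loss of exponent can be avoided altogether, with neither of these restrictions. Theorem \ref{abstract} yields a Lipschitz continuous family of exponential attractors for any family of self-maps of a closed bounded convex set that has the smoothing property and is Lipschitz in finitely many real parameters. To our knowledge this is new. Applied to \eqref{e1}, it gives Theorem \ref{main}, in which the right-hand side of \eqref{old} becomes $C(\beta_1-\beta_2)$ and the norm controls the velocity without the factor $\beta$. Theorem \ref{sharp} shows that the resulting rates cannot be improved by any choice of the attractors.

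As in \cite{EFNT,EMZ00}, our construction uses finite nets at geometrically decreasing scales; see \cite{CS} for a systematic account of such covering arguments. Nets that vary continuously with a parameter were used by Shirikyan and Zelik \cite{SZ} to obtain H\"older estimates. Two further features give the Lipschitz bound. First, no orbits are inserted: positive invariance comes from a decreasing sequence of trapping neighborhoods. Second, each net point is needed only on a small ball of parameters, and it slides into a point of the previous net as the parameter leaves that ball. The balls are nested so that the latter point is at rest during this motion. Hence the speeds at different scales do not add up.

Section \ref{prelim} fixes the notation and states the results. Section \ref{estimates} derives estimates that are uniform in $\beta$, and Section \ref{dissdyn} uses them to find a smooth convex attracting set. Section \ref{robust} contains the abstract construction and the proof of Theorem \ref{main}. Optimality is proved in Section \ref{optimal}.

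\section{Preliminaries and main results}\label{prelim}

\subsection{Notation and functional spaces}

Let $\mean u$ be the mean of $u$ over $Q$, let $\overline u=u-\mean u$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(Q)$. Put $A=-\Delta$. For $r\in\mathbb R$, the periodic Sobolev space $H^r$ is normed by
$$\|u\|_r^2=\mean u^2+\|A^{r/2}\overline u\|^2,$$
with inner product $(\cdot,\cdot)_r$. Define
$$L=A^3-2A^2,\qquad G(u)=-Lu-Af(u),$$
so that \eqref{e1} reads $\beta\phi_{tt}+\phi_t=G(\phi)$. The nonzero eigenvalues $\lambda$ of $A$ satisfy $\lambda\ge4\pi^2$. The corresponding eigenvalues $\mu=\lambda^3-2\lambda^2$ of $L$ therefore satisfy
\begin{equation}
1\le\lambda^3/2\le\mu\le\lambda^3.\label{mu}
\end{equation}
For $r\ge2$, $H^r$ is an algebra embedded in $L^\infty$. Thus $f:H^r\to H^r$ and $G:H^r\to H^{r-6}$ are Lipschitz on bounded sets.

On $\HH^r=H^r\times H^{r-3}$ we use both
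$$\|(u,v)\|_{\HH^r}^2=\|u\|_r^2+\|v\|_{r-3}^2\quad\text{and}\quad\|(u,v)\|_{r,\beta}^2=\|u\|_r^2+\beta\|v\|_{r-3}^2 .$$
As in \cite{GW2}, $\XX_0^\beta$ is $\HH^2$ with the norm $\|\cdot\|_{2,\beta}$ if $\beta>0$, and $\XX_0^0=H^2\times\{0\}$. Given $M,M'>0$, the phase space is
$$\mathcal X_\beta=\{(u,v)\in\XX_0^\beta:\ |\beta\mean v+\mean u|\le M,\ |\mean v|\le M'\},$$
and $\mathcal B_\beta(R)=\{z\in\mathcal X_\beta:\|z\|_{2,\beta}\le R\}$. For subsets of a normed space $V$ we write
$$\dist_V(U_1,U_2)=\sup_{x\in U_1}\inf_{y\in U_2}\|x-y\|_V .$$
The larger of $\dist_V(U_1,U_2)$ and $\dist_V(U_2,U_1)$ is $\dist_V^{\rm sym}(U_1,U_2)$, and $\dim_V$ is the fractal (upper box-counting) dimension.

We use the following well-posedness results. If $\beta>0$ and $(\phi_0,\phi_1)\in\HH^2$, then \eqref{e1}--\eqref{e2} has a unique global energy solution, it belongs to
$$C([0,\infty);H^2)\cap C^1([0,\infty);H^{-1})\cap C^2([0,\infty);H^{-4}),$$
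and it satisfies
\begin{equation}
\frac d{dt}\Big(\frac\beta2\|\overline{\phi_t}\|_{-1}^2+E(\phi)\Big)+\|\overline{\phi_t}\|_{-1}^2=\mean{\phi_t}\int_Qf(\phi)\,dx\label{energy}
\end{equation}
\cite[Theorem 4.1]{GW1}. If $\beta=0$ and $\phi_0\in H^2$, there is a unique global solution $\phi\in C([0,\infty);H^2)$ with $\phi_t\in L^2_{\rm loc}([0,\infty);H^{-1})$, and it is smooth for $t>0$ \cite[Theorem 4.2]{GW2}. In particular it also satisfies \eqref{energy}. Taking the mean of \eqref{e1} gives, for $\beta>0$,
\begin{equation}
\mean{\phi_t(t)}=\mean{\phi_1}e^{-t/\beta},\qquad\mean{\phi(t)}=\mean{\phi_0}+\beta\mean{\phi_1}(1-e^{-t/\beta}),\label{mass}
\end{equation}
while $\mean{\phi(t)}$ is constant for $\beta=0$. So the solutions define a semigroup $S_\beta(t)$ on $\mathcal X_\beta$, where $S_0(t)(\phi_0,0)=(\phi(t),0)$.

The actual velocity of a PFC solution is $G(\phi)$. Following the treatment of the damped wave equation in \cite{HR,FGMZ,CKZ}, we therefore also consider the graph
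$$\Gamma=\{(u,G(u)):u\in H^5\}\subset\HH^2$$
and the maps
$$\wS_\beta(t)(\phi_0,\phi_1)=(\phi(t),\phi_t(t)),\qquad t>0,\quad\beta\ge0.$$
For $\beta>0$ these are the maps $S_\beta(t)$. The map $\wS_0(t)$ ignores $\phi_1$ and takes values in $\Gamma$. The semigroup law holds for positive times in both cases. Boldface denotes a function paired with its time derivative, as in $\mathbf u=(u,u_t)$.

The constants $c,C,\dots$ are positive and may depend on $n,\epsilon,\beta_0,M,M'$ and the Sobolev indices. No constant or time in this paper depends on $\beta\in[0,\beta_0]$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $n\le3$, $\epsilon\in\mathbb R$ and $\beta_0,M,M'>0$, and let $s\ge2$ be an integer. There are nonempty sets $\MM_\beta\subset\mathcal X_\beta$, $\beta\in[0,\beta_0]$, and constants $C,\omega>0$ with the following properties.

(P1) $\MM_\beta$ is positively invariant under $S_\beta(t)$, compact in $\HH^s$, and bounded by $C$ in $\HH^{s+15}$.

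(P2) For each $R>0$ there is $C_R$ such that
$$\dist_{\XX_0^\beta}(S_\beta(t)\mathcal B_\beta(R),\MM_\beta)\le C_Re^{-\omega t},\qquad t\ge0.$$

(P3) $\dim_{\HH^s}\MM_\beta\le C$.

(P4) Put $\wM_\beta=\MM_\beta$ for $\beta>0$ and $\wM_0=\{(u,G(u)):(u,0)\in\MM_0\}$. Then
$$\dist^{\rm sym}_{\HH^s}(\wM_{\beta_1},\wM_{\beta_2})\le C(\beta_1-\beta_2),\qquad0\le\beta_2<\beta_1\le\beta_0.$$

(P5) In the metric of \eqref{old},
$$\dist^{\rm sym}_{\XX_0^{\beta_1}}(\MM_{\beta_1},\MM_{\beta_2})\le
\begin{cases}C(\beta_1-\beta_2),&0<\beta_2<\beta_1\le\beta_0,\\ C\beta_1^{1/2},&0=\beta_2<\beta_1\le\beta_0.\end{cases}$$
In particular, \eqref{old} holds with $1/2$ in place of $1/6$.
\end{theorem}

The next theorem applies as soon as the state $\phi=0$ is linearly unstable.

\begin{theorem}\label{sharp}
Let $\epsilon>(4\pi^2-1)^2$ and $\beta_0>0$. There is $c>0$ with the following property. If $\beta\in(0,\beta_0]$ and $\mathcal N\subset\mathcal X_\beta$ is compact, positively invariant and attracts the bounded subsets of $\mathcal X_\beta$, then
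$$\dist_{\XX_0^\beta}(\mathcal N,H^2\times\{0\})\ge c\beta^{1/2},\qquad\dist_{\HH^2}(\mathcal N,\Gamma)\ge c\beta.$$
\end{theorem}

\begin{remark}
Theorem \ref{main} contains all the assertions of \cite[Theorem 2.1]{GW2}, because $\|\cdot\|_{2,\beta}\le C\|\cdot\|_{\HH^s}$ and $s+15\ge5$. Theorem \ref{sharp} shows that, for such $\epsilon$, both (P4) and (P5) give the exact order at $\beta_2=0$. The square root in (P5) is caused only by setting the limit velocity equal to zero. The family $\MM_\beta$ depends on the chosen $s$. We make no claim about the continuity of the global attractors.
\end{remark}

\section{\textit{A priori} dissipative estimates}\label{estimates}

We begin with the linear problem
\begin{equation}
\beta u_{tt}+u_t+Lu=h,\qquad\mathbf u(0)=z=(u_0,u_1),\label{lin}
\end{equation}
in which all functions have zero mean and $u_1$ is ignored if $\beta=0$. Its solution is $u=u^d+\JJ_\beta h$, where $u^d$ corresponds to $h=0$ and $\JJ_\beta h$ to $z=0$. Set
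$$\gamma=\frac14\min\Big\{1,\frac1{18\beta_0}\Big\},\qquad k_\beta(t)=\frac1\beta e^{-t/(18\beta)}\quad(\beta>0).$$
We write $*$ for convolution on $[0,t]$, and we agree that $k_0*g=g$. Note that
\begin{equation}
\int_0^\infty k_\beta(t)e^{\gamma t}dt\le24,\qquad
\mu^\alpha e^{-\mu t}+\beta^{-\alpha}e^{-t/(18\beta)}\le C_\alpha t^{-\alpha}e^{-2\gamma t}\label{elem}
\end{equation}
for $\mu\ge1$, $0<\beta\le\beta_0$ and $\alpha\ge0$.

\begin{lemma}\label{linear}
Let $\beta\in[0,\beta_0]$, $r\in\mathbb R$ and $u^c=\JJ_\beta h$. Then
\begin{align}
\|\mathbf u^d(t)\|_{r,\beta}&\le Ce^{-\gamma t}\|z\|_{r,\beta},\qquad t\ge0,\label{l1}\\
\|\mathbf u^d(t)\|_{\HH^r}&\le Ce^{-\gamma t}\|z\|_{r,\beta},\qquad t\ge1,\label{l2}
\end{align}
and, for $t\ge0$,
\begin{align}
\|\mathbf u^c(t)\|_{r,\beta}&\le C\int_0^t(t-\tau)^{-1/2}e^{-\gamma(t-\tau)}\|h(\tau)\|_{r-3}\,d\tau,\label{l3}\\
\|\mathbf u^c(t)\|_{\HH^r}&\le C\sup_{0\le\tau\le t}e^{-\gamma(t-\tau)}\|h(\tau)\|_{r-5/2},\label{l4}\\
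\|u^c(t)\|_r&\le C\int_0^t\|h\|_r\,d\tau,\label{l5}\\
\|u^c_t(t)\|_r&\le C\int_0^t\|h\|_{r+6}\,d\tau+C\big(k_\beta*\|h\|_r\big)(t).\label{l6}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $\beta>0$. A Fourier coefficient $y$ of $u$ solves $\beta y''+y'+\mu y=g$, where $g$ is the corresponding coefficient of $h$. Let $K$ solve the homogeneous equation with $K(0)=0$ and $\beta K'(0)=1$. Then
\begin{equation}
y=(K+\beta K')y_0+\beta Ky_1+K*g,\qquad y'=-\mu Ky_0+\beta K'y_1+K'*g.\label{ode}
\end{equation}

If $\beta\mu\le1/8$, then
$$K(t)=\frac{e^{-\nu_-t}-e^{-\nu_+t}}{\sqrt{1-4\beta\mu}},\qquad\nu_\pm=\frac{1\pm\sqrt{1-4\beta\mu}}{2\beta},$$
with $\mu\le\nu_-\le2\mu$ and $(2\beta)^{-1}\le\nu_+\le\beta^{-1}$. Hence
$$|K|\le Ce^{-\mu t},\qquad|K'|\le C(\mu e^{-\mu t}+k_\beta).$$
If $b:=\beta\mu>1/8$, put $Y(\tau)=K(\beta\tau)$. Then $Y''+Y'+bY=0$, $Y(0)=0$ and $Y'(0)=1$. The function $e=Y'^2+YY'+(b+\frac12)Y^2$ satisfies
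$$e'=-(Y'^2+bY^2),\qquad\tfrac12(Y'^2+bY^2)\le e\le9(Y'^2+bY^2).$$
So $e(\tau)\le e^{-\tau/9}$, which gives
$$\sqrt{\beta\mu}\,|K|+\beta|K'|\le Ce^{-t/(18\beta)}.$$
In both cases, using \eqref{elem}, we obtain
\begin{align}
(1+\sqrt{\beta\mu})|K|+\beta|K'|&\le Ce^{-2\gamma t},\label{k1}\\
\mu^{1/2}|K|+\beta^{1/2}|K'|&\le Ct^{-1/2}e^{-2\gamma t},\label{k2}\\
|K'|&\le C(\mu e^{-\mu t}+k_\beta).\label{k3}
\end{align}

By \eqref{mu}, a factor $\mu^{1/2}$ amounts to three derivatives. Thus \eqref{ode} and \eqref{k1} give \eqref{l1}. When $g=0$, \eqref{k2} gives
$$|y'|\le Ct^{-1/2}e^{-2\gamma t}(\mu^{1/2}|y_0|+\beta^{1/2}|y_1|),$$
and \eqref{l2} follows. Estimate \eqref{l3} follows from \eqref{k2} and Minkowski's inequality, and it also bounds the first component in \eqref{l4}. For the second component, a factor $\mu^{1/12}$ amounts to half a derivative, and \eqref{k3} yields
$$\mu^{-1/12}|K'|\le C(t^{-11/12}e^{-2\gamma t}+k_\beta).$$
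The product of the right-hand side with $e^{\gamma t}$ has a uniformly bounded integral over $(0,\infty)$, which proves \eqref{l4}. Finally, $|K|\le C$ and $|K'|\le C(\mu+k_\beta)$ give \eqref{l5} and \eqref{l6}.

If $\beta=0$, then $y=Ky_0+K*g$ and $y'=-\mu Ky_0+K'*g+g$ with $K=e^{-\mu t}$. The same argument applies, with the term $g$ in the role of $k_\beta*g$.
\end{proof}

We will combine \eqref{l3} with a singular Gronwall inequality. If $y\ge0$ is bounded and measurable on $[0,T]$, then
\begin{equation}
y(t)\le a+b\int_0^t(t-\tau)^{-1/2}y(\tau)\,d\tau\ \text{ on }[0,T]\quad\Longrightarrow\quad y(t)\le2ae^{4\pi b^2t}.\label{gron}
\end{equation}
Indeed, the supremum $m$ of $e^{-4\pi b^2t}y(t)$ satisfies $m\le a+m/2$.

The basic nonlinear estimate is essentially \cite[Lemma 3.1]{GW2}. We include the proof because we need it to depend on the data only through their weighted norm.

\begin{lemma}\label{diss}
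There is $R_0>0$ such that, for each $R>0$, there are $C_R,t_R>0$ with
$$S_\beta(t)\mathcal B_\beta(R)\subset\mathcal B_\beta(C_R)\ \ (t\ge0),\qquad S_\beta(t)\mathcal B_\beta(R)\subset\mathcal B_\beta(R_0)\ \ (t\ge t_R).$$
\end{lemma}

\begin{proof}
By \eqref{mass}, $|\mean\phi|\le M+\beta_0M'$ and $|\mean{\phi_t}|\le M'$. Put
$$\eta=\frac1{2\beta_0},\qquad W(y)=\frac14(y^2+1-\epsilon)^2,\qquad q(\phi)=\|\Delta\phi\|^2-2\|\nabla\phi\|^2.$$
Then $\frac12\|\overline\phi\|_2^2\le q(\phi)\le\|\overline\phi\|_2^2$, and $E(\phi)$ differs from $\frac12q(\phi)+\int_QW(\phi)\,dx$ by a constant. Define
$$\mathcal Y=\frac\beta2\|\overline{\phi_t}\|_{-1}^2+\frac12q(\phi)+\int_QW(\phi)\,dx+\eta\beta(\overline{\phi_t},\overline\phi)_{-1}+\frac\eta2\|\overline\phi\|_{-1}^2 .$$
Since $\eta\beta|(\overline{\phi_t},\overline\phi)_{-1}|\le\frac\beta4\|\overline{\phi_t}\|_{-1}^2+\frac\eta2\|\overline\phi\|_{-1}^2$, the quantity $\mathcal Y$ is uniformly comparable to $\beta\|\overline{\phi_t}\|_{-1}^2+\|\overline\phi\|_2^2+\int_QW(\phi)\,dx$. Test \eqref{e1} with $\eta A^{-1}\overline\phi\in H^4$ and add \eqref{energy}. The result is
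$$\mathcal Y'+(1-\eta\beta)\|\overline{\phi_t}\|_{-1}^2+\eta q(\phi)+\eta\int_Qf(\phi)\phi\,dx=\big(\mean{\phi_t}+\eta\mean\phi\big)\int_Qf(\phi)\,dx.$$
We have $f(y)y\ge W(y)-C$, and $|f(y)|\le\delta W(y)+C_\delta$ for every $\delta>0$. Taking $\delta$ small gives $\mathcal Y'+c\mathcal Y\le C$. Since $\mathcal Y(0)$ is bounded in terms of $R$, both inclusions follow.
\end{proof}

\section{The dissipative dynamical system}\label{dissdyn}

\subsection{Continuous dependence}

Comparing Fourier coefficients shows that every solution satisfies
\begin{equation}
\phi=\mean\phi+\phi^d-\JJ_\beta Af(\phi),\label{duh}
\end{equation}
where $\phi^d$ solves \eqref{lin} with $h=0$ and data $(\overline{\phi_0},\overline{\phi_1})$.

\begin{lemma}\label{lip}
Let $r\ge2$, and let $\phi^1,\phi^2$ solve \eqref{e1} with the same $\beta$ and with data $z_1,z_2\in\HH^r$. If $\|\phi^i(t)\|_r\le R$ for all $t\ge0$ and $i=1,2$, then
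$$\|\boldsymbol\phi^1(t)-\boldsymbol\phi^2(t)\|_{r,\beta}\le Ce^{\kappa t}\|z_1-z_2\|_{r,\beta},\qquad t\ge0,$$
where $\kappa$ depends on $R$.
\end{lemma}

\begin{proof}
Let $\psi=\phi^1-\phi^2$. By \eqref{duh}, \eqref{mass}, \eqref{l1} and \eqref{l3},
$$\|\boldsymbol\psi(t)\|_{r,\beta}\le C\|z_1-z_2\|_{r,\beta}+C_R\int_0^t(t-\tau)^{-1/2}\|\psi(\tau)\|_r\,d\tau.$$
The right-hand side is locally bounded in $t$, so \eqref{gron} applies.
\end{proof}

\subsection{Absorbing sets}

Consider the convex sets
$$\BB^r(R)=\{(u,v)\in\HH^r:\ \|(u,v)\|_{\HH^r}\le R,\ |\mean u|\le M,\ \mean v=0\},$$
which do not depend on $\beta$. By \eqref{mass}, the two conditions on the means are preserved by $\wS_\beta(t)$.

\begin{proposition}\label{absorb}
For each integer $r\ge2$ there is $R_r>0$ with the following property. Given $R>0$, there are $C_R>0$ and $T_R\ge1$ such that every solution with data $z\in\BB^r(R)$ satisfies
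$$\|\phi(t)\|_r\le C_R\ \ (t\ge0),\qquad\wS_\beta(t)z\in\BB^r(R_r)\ \ (t\ge T_R).$$
\end{proposition}

\begin{proof}
We first show by induction on $r$ that $\|\phi(t)\|_r\le C_R$ for all $t$, and that $\|\phi(t)\|_r\le\varrho_r$ after a time depending on $R$, with $\varrho_r$ independent of $R$. For $r=2$ this is Lemma \ref{diss}. If it holds for $r$ and $z\in\BB^{r+1}(R)$, then \eqref{duh}, \eqref{l1} and \eqref{l3} give
$$\|\phi(t)\|_{r+1}\le M+CRe^{-\gamma t}+C\int_0^t(t-\tau)^{-1/2}e^{-\gamma(t-\tau)}\|f(\phi(\tau))\|_r\,d\tau.$$
The right-hand side is bounded in terms of $R$. The part of the integral over the times before the bound $\varrho_r$ takes effect tends to zero as $t\to\infty$, uniformly in $z$ and $\beta$. The remaining part is bounded in terms of $\varrho_r$. This completes the induction.

For $z\in\BB^r(R)$ and $t\ge1$, estimates \eqref{l2} and \eqref{l4} give
$$\|\phi_t(t)\|_{r-3}\le CRe^{-\gamma t}+C\sup_{0\le\tau\le t}e^{-\gamma(t-\tau)}\|f(\phi(\tau))\|_r .$$
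For large $t$ this too is bounded in terms of $\varrho_r$ alone.
\end{proof}

\subsection{Attracting sets}

\begin{proposition}\label{attract}
For each integer $r\ge2$ there is $R_r'>0$ such that
$$\inf_{y\in\BB^r(R_r')}\|S_\beta(t)z-y\|_{2,\beta}\le Ce^{-\gamma t/2},\qquad z\in\mathcal B_\beta(R_0),\quad t\ge0.$$
\end{proposition}

\begin{proof}
Let $\phi$ be the solution with data $z$, and put $m=\mean{\phi_0}+\beta\mean{\phi_1}\in[-M,M]$. Define
$$w^0=\phi,\qquad w^{j+1}=m-\JJ_\beta Af(w^j).$$
Lemma \ref{diss} bounds $w^0$ in $H^2$. If $w^j$ is bounded in $H^{j+2}$, then $Af(w^j)$ is bounded in $H^j$. Then \eqref{l3} bounds $w^{j+1}$ in $H^{j+3}$, and \eqref{l4} bounds $\mathbf w^{j+1}$ in $\HH^{j+2}$. All these bounds are uniform in $t$, $z$ and $\beta$. Hence $\mathbf w^{r-1}(t)\in\BB^r(R_r')$ for a suitable $R_r'$.

Let $\delta_j(t)=\|\boldsymbol\phi(t)-\mathbf w^j(t)\|_{2,\beta}$, so that $\delta_0=0$. By \eqref{duh},
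$$\phi-w^{j+1}=(\mean\phi-m)+\phi^d-\JJ_\beta A\big(f(\phi)-f(w^j)\big).$$
From \eqref{mass}, \eqref{l1} and \eqref{l3} we get
$$\delta_{j+1}(t)\le Ce^{-\gamma t}+C_j\int_0^t(t-\tau)^{-1/2}e^{-\gamma(t-\tau)}\delta_j(\tau)\,d\tau.$$
By induction $\delta_j(t)\le C_j'e^{-\gamma t/2}$. Take $j=r-1$.
\end{proof}

From now on the integer $s\ge2$ is fixed, and
$$\sigma=s+15,\qquad\BB=\BB^\sigma(\max\{R_\sigma,R_\sigma'\}).$$
The set $\BB$ is convex and compact in $\HH^s$. By Proposition \ref{absorb}, there is $T_0\ge1$ such that solutions starting in $\BB$ satisfy
\begin{equation}
\|\phi(t)\|_\sigma\le C\ \ (t\ge0),\qquad\wS_\beta(t)\BB\subset\BB\ \ (t\ge T_0).\label{BB}
\end{equation}

\section{Robust exponential attractors}\label{robust}

\subsection{An abstract Lipschitz construction}

In this subsection $B$ is a nonempty closed bounded convex subset of a Banach space $X$, and distances between sets are taken in $X$. The parameters form a metric space $(\Pi,d)$. We assume that there is an integer $D$ such that, for every $\rho>0$, an open ball of radius $3\rho$ in $\Pi$ contains at most $D$ points with mutual distances at least $\rho$. A real interval satisfies this with $D=6$.

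\begin{theorem}\label{abstract}
Let $S_p:B\to B$, $p\in\Pi$, be maps such that, for some integer $N$:

(H1) for every $p$ and every $Z\subset B$, the set $S_pZ$ is the union of at most $N$ sets of diameter at most $\frac1{36}\diam Z$;

(H2) $\|S_px-S_qx\|_X\le d(p,q)$ for all $x\in B$ and $p,q\in\Pi$.

\noindent Then there are nonempty compact sets $\mathcal E_p\subset B$ with $S_p\mathcal E_p\subset\mathcal E_p$,
$$\dim_X\mathcal E_p\le\log_3(1+DN),\qquad\dist(S_p^jB,\mathcal E_p)\le4\cdot3^{-j}\diam B\quad(j\ge0),$$
and
$$\dist^{\rm sym}(\mathcal E_p,\mathcal E_q)\le6\,d(p,q),\qquad p,q\in\Pi.$$
\end{theorem}

\begin{proof}
We may assume that $\diam B>0$. Put $\rho_j=3^{-j}\diam B$. Let $\Pi_j$ be a maximal subset of $\Pi$ whose points have mutual distances at least $\rho_j$. Every parameter then lies within $\rho_j$ of a point of $\Pi_j$.

We construct nonempty finite subsets $E_j(a)$, $a\in\Pi_j$, and $F_j(p)$, $p\in\Pi$, of $B$, with $F_j(p)\subset F_{j+1}(p)$. Set $U_{-1}(p)=B$ and
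\begin{align*}
U_j(p)&=\{x\in B:\dist(x,F_j(p))\le4\rho_j\},\\
V_j(p)&=\{x\in B:\dist(x,F_j(p))\le6\rho_j\}.
\end{align*}
We require the following for all $p,q\in\Pi$ and $a\in\Pi_j$, where $y_+=\max\{y,0\}$:
\begin{itemize}
\item[(a)] $V_j(p)\subset U_{j-1}(p)$;
\item[(b)] $\dist(S_pU_{j-1}(p),E_j(a))\le2\rho_j$ whenever $d(p,a)\le\rho_j$;
\item[(c)] $\dist(E_j(a),F_j(p))\le6(d(p,a)-2\rho_j)_+$;
\item[(d)] $\dist(F_j(p),F_j(q))\le6\,d(p,q)$;
\item[(e)] $\#F_j(p)\le(1+DN)^j$.
\end{itemize}
For $j=0$ these hold with $E_0(a)=F_0(p)=\{x_0\}$, for any fixed $x_0\in B$.

\textbf{Step 1. The next level.} Assume (a)--(e) at level $j$. Write $\rho=\rho_{j+1}$, so that $\rho_j=3\rho$, and let $a\in\Pi_{j+1}$. The set $V_j(a)$ is a union of $\#F_j(a)$ sets of diameter at most $36\rho$. By (H1) we can choose $E_{j+1}(a)\subset S_aV_j(a)$ with
\begin{equation}
\#E_{j+1}(a)\le N\,\#F_j(a),\qquad\dist(S_aV_j(a),E_{j+1}(a))\le\rho.\label{net}
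\end{equation}
Choose $\hat a\in\Pi_j$ with $d(a,\hat a)\le3\rho$. By (a) and (b),
$$E_{j+1}(a)\subset S_aU_{j-1}(a),\qquad\dist(E_{j+1}(a),E_j(\hat a))\le6\rho.$$
So to each $x\in E_{j+1}(a)$ we can assign a point $\hat x\in E_j(\hat a)$ with $\|x-\hat x\|_X\le6\rho$. By (c) and the triangle inequality,
\begin{equation}
\dist(\hat x,F_j(p))\le6(d(p,\hat a)-6\rho)_+\le6(d(p,a)-3\rho)_+,\qquad p\in\Pi.\label{parent}
\end{equation}
Define
$$\chi_a(p)=\min\{1,(3-d(p,a)/\rho)_+\},\qquad x_a(p)=\hat x+\chi_a(p)(x-\hat x).$$
The point $x_a(p)$ lies in $B$ by convexity. Finally, set
$$F_{j+1}(p)=F_j(p)\cup\{x_a(p):\ a\in\Pi_{j+1},\ d(p,a)<3\rho,\ x\in E_{j+1}(a)\}.$$

\textbf{Step 2. Verification of (a)--(e) at level $j+1$.}

(a) If $d(p,a)<3\rho$, then $\hat x\in F_j(p)$ by \eqref{parent}. Thus $\dist(F_{j+1}(p),F_j(p))\le6\rho$. Every point of $V_{j+1}(p)$ is therefore within $12\rho=4\rho_j$ of $F_j(p)$.

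(b) Let $d(p,a)\le\rho$. By (d) at level $j$, every point of $U_j(p)$ is within $4\rho_j+6\rho=6\rho_j$ of $F_j(a)$. So $U_j(p)\subset V_j(a)$. Now (H2) and \eqref{net} give $\dist(S_pU_j(p),E_{j+1}(a))\le2\rho$.

(c) Let $x\in E_{j+1}(a)$. If $d(p,a)<3\rho$, then $x_a(p)\in F_{j+1}(p)$ and
$$\|x-x_a(p)\|_X\le6\rho(1-\chi_a(p))=6(d(p,a)-2\rho)_+.$$
If $d(p,a)\ge3\rho$, then \eqref{parent} gives
$$\dist(x,F_j(p))\le6\rho+6(d(p,a)-3\rho)=6(d(p,a)-2\rho).$$

(d) Points of $F_j(p)$ are covered by the induction hypothesis. Consider a point $x_a(p)$ with $d(p,a)<3\rho$. If also $d(q,a)<3\rho$, then $x_a(q)\in F_{j+1}(q)$ and
$$\|x_a(p)-x_a(q)\|_X\le6\rho|\chi_a(p)-\chi_a(q)|\le6\,d(p,q).$$
If $d(q,a)\ge3\rho$, then by \eqref{parent}
\begin{align*}
\dist(x_a(p),F_j(q))&\le6\rho\chi_a(p)+6(d(q,a)-3\rho)\\
&\le6(3\rho-d(p,a))+6(d(q,a)-3\rho)\le6\,d(p,q).
\end{align*}

(e) At most $D$ points $a\in\Pi_{j+1}$ satisfy $d(p,a)<3\rho$. By \eqref{net}, each of them contributes at most $N(1+DN)^j$ points to $F_{j+1}(p)$.

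\textbf{Step 3. The attractors.} By (a), the closed sets $U_j(p)$ decrease with $j$, and $U_0(p)=B$. Put
$$\mathcal E_p=\bigcap_{j\ge0}U_j(p).$$
For $i\le j$ we have $F_i(p)\subset F_j(p)\subset U_j(p)\subset U_i(p)$. Consequently
\begin{equation}
F_j(p)\subset\mathcal E_p\subset U_j(p),\qquad j\ge0.\label{sandwich}
\end{equation}
So $\mathcal E_p$ is nonempty and closed, and it is covered by $(1+DN)^j$ balls of radius $4\rho_j$. This proves compactness and the dimension bound.

Given $p$, choose $a\in\Pi_j$ with $d(p,a)\le\rho_j$. Then $E_j(a)\subset F_j(p)$ by (c), and (b) yields
$$S_pU_{j-1}(p)\subset U_j(p).$$
Hence $S_p\mathcal E_p\subset\mathcal E_p$ and $S_p^jB\subset U_j(p)$. The latter inclusion and \eqref{sandwich} give the attraction estimate. Lastly, (d) and \eqref{sandwich} give $\dist(\mathcal E_p,\mathcal E_q)\le4\rho_j+6\,d(p,q)$ for every $j$. Let $j\to\infty$ and exchange $p$ and $q$.
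\end{proof}

\begin{remark}
Suppose that (H1) holds only with some $\theta<1$ in place of $1/36$, and that the maps $S_p$ have a common Lipschitz constant. Choose $m$ with $\theta^m\le1/36$ and apply the theorem to $S_p^m$, with a multiple of $d$. The sets $\bigcup_{0\le i<m}S_p^i\mathcal E_p$ then form a Lipschitz family of exponential attractors for $S_p$. This covers the usual smoothing property with contraction constant less than $1/2$. One may also take $\Pi\subset\mathbb R^k$ and $d(p,q)=C|p-q|^\alpha$ with $0<\alpha\le1$, so any H\"older exponent of the maps is inherited by the attractors.
\end{remark}

\subsection{Smoothing property}

The splitting below is of the kind used in \cite[Lemma 5.2]{GW2}. What we need in addition is uniformity in the unweighted norm.

\begin{lemma}\label{smooth}
There are $T\ge T_0$ and $N\in\mathbb N$ such that the maps $\wS_\beta(T):\BB\to\BB$, $\beta\in[0,\beta_0]$, satisfy (H1) in $X=\HH^s$. Moreover, for $z_1,z_2\in\BB$ and $t\in[T,2T]$,
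\begin{equation}
\|\wS_\beta(t)z_1-\wS_\beta(t)z_2\|_{\HH^s}\le C\|z_1-z_2\|_{\HH^s}.\label{lipz}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\phi^1-\phi^2$ be the difference of the solutions with data $z_1,z_2\in\BB$. Its mean is constant in time. By \eqref{duh}, $\psi=\psi^d+\psi^c$, where $\psi^d$ solves the homogeneous linear problem and
$$\psi^c=\mean{\psi(0)}-\JJ_\beta A\big(f(\phi^1)-f(\phi^2)\big).$$
For $t\ge1$, estimate \eqref{l2} gives
$$\|\boldsymbol\psi^d(t)\|_{\HH^s}\le C_0e^{-\gamma t}\|z_1-z_2\|_{\HH^s}.$$
Estimate \eqref{l4} with $r=s+\frac12$, together with \eqref{BB} and Lemma \ref{lip}, gives
$$\|\boldsymbol\psi^c(t)\|_{\HH^{s+1/2}}\le C\sup_{0\le\tau\le t}\|\psi(\tau)\|_s\le C_1e^{\kappa t}\|z_1-z_2\|_{\HH^s}.$$
Fix $T\ge T_0$ with $C_0e^{-\gamma T}\le1/144$. Then \eqref{lipz} follows.

By compactness, the ball of radius $C_1e^{\kappa T}$ in $\HH^{s+1/2}$ can be covered by a finite number $N$ of $\HH^s$-balls of radius $1/144$. Let $Z\subset\BB$ have diameter $\delta$ in $\HH^s$. Fix $z_2\in Z$ and let $z_1$ range over $Z$. The two estimates show that $\wS_\beta(T)Z$ is covered by $N$ balls of radius $\delta/72$, which is (H1).
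\end{proof}

\subsection{Boundary layer estimate}

\begin{lemma}\label{layer}
Let $\phi$ be a solution with data in $\BB$. If $\beta>0$, then
\begin{equation}
\|\phi_{tt}(t)\|_{s+3}\le C(1+k_\beta(t)),\qquad t\ge0.\label{phitt}
\end{equation}
For all $\beta\in[0,\beta_0]$ and $t,t'\ge1$,
\begin{equation}
\|\boldsymbol\phi(t)-\boldsymbol\phi(t')\|_{\HH^s}\le C|t-t'|.\label{lipt}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{BB}, $G(\phi)$ is bounded in $H^{\sigma-6}=H^{s+9}$. The velocity $\phi_t$ equals $G(\phi)$ if $\beta=0$, and otherwise
$$\phi_t(t)=e^{-t/\beta}\phi_1+\frac1\beta\int_0^te^{-(t-\tau)/\beta}G(\phi(\tau))\,d\tau.$$
In both cases $\|\phi_t\|_{s+9}\le C$. So $t\mapsto\phi(t)$ is uniformly Lipschitz in $H^{s+9}$, and $t\mapsto G(\phi(t))$ is uniformly Lipschitz in $H^{s+3}$. For $\beta=0$ this proves \eqref{lipt}.

For $\beta>0$, the function $w=\phi_{tt}=\beta^{-1}(G(\phi)-\phi_t)$ satisfies
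$$\beta w_t+w=\partial_tG(\phi),\qquad\beta w(0)=G(\phi_0)-\phi_1.$$
Both right-hand sides are bounded in $H^{s+3}$. Hence $\|w(t)\|_{s+3}\le C(\beta^{-1}e^{-t/\beta}+1)$, which implies \eqref{phitt}. Since $k_\beta(t)\le C/t$, estimate \eqref{lipt} follows.
\end{proof}

\subsection{Lipschitz continuity with respect to $\beta$}

\begin{lemma}\label{lipbeta}
There is $C_*>0$ such that, for $z\in\BB$, $t\in[T,2T]$ and $0\le\beta_2<\beta_1\le\beta_0$,
$$\|\wS_{\beta_1}(t)z-\wS_{\beta_2}(t)z\|_{\HH^s}\le C_*(\beta_1-\beta_2).$$
\end{lemma}

\begin{proof}
Let $\phi^i$ be the solution with parameter $\beta_i$ and data $z$. The difference $\psi=\phi^1-\phi^2$ has zero mean and zero initial data, and
$$\beta_2\psi_{tt}+\psi_t+L\psi=-A\big(f(\phi^1)-f(\phi^2)\big)-(\beta_1-\beta_2)\phi^1_{tt}.$$
Therefore $\psi=-\xi-(\beta_1-\beta_2)\zeta$, where
$$\xi=\JJ_{\beta_2}A\big(f(\phi^1)-f(\phi^2)\big),\qquad\zeta=\JJ_{\beta_2}\phi^1_{tt}.$$
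By \eqref{phitt} and \eqref{elem}, $\int_0^{2T}\|\phi^1_{tt}\|_{s+3}\,d\tau\le C$. So \eqref{l5} and \eqref{l6} give, on $[0,2T]$,
$$\|\zeta(t)\|_s\le C,\qquad\|\zeta_t(t)\|_{s-3}\le C+C(k_{\beta_2}*k_{\beta_1})(t).$$
If $\beta_2>0$, we split the convolution at $t/2$ and find
$$(k_{\beta_2}*k_{\beta_1})(t)\le18\big(k_{\beta_1}(t/2)+k_{\beta_2}(t/2)\big)\le C/t.$$
If $\beta_2=0$, the convolution equals $k_{\beta_1}(t)\le C/t$. Thus $\|\boldsymbol\zeta(t)\|_{\HH^s}\le C$ on $[T,2T]$.

Next, \eqref{l3} and \eqref{BB} give
$$\|\psi(t)\|_s\le C(\beta_1-\beta_2)+C\int_0^t(t-\tau)^{-1/2}\|\psi(\tau)\|_s\,d\tau,\qquad0\le t\le2T.$$
By \eqref{gron}, $\|\psi\|_s\le C(\beta_1-\beta_2)$ on $[0,2T]$. Then \eqref{l4} yields $\|\boldsymbol\xi\|_{\HH^s}\le C(\beta_1-\beta_2)$ on the same interval. The bounds on $\boldsymbol\xi$ and $\boldsymbol\zeta$ prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

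\textbf{Step 1. Discrete time.} By \eqref{BB} and Lemmas \ref{smooth} and \ref{lipbeta}, Theorem \ref{abstract} applies to the maps $\wS_\beta(T)$ with
$$X=\HH^s,\qquad B=\BB,\qquad\Pi=[0,\beta_0],\qquad d(\beta_1,\beta_2)=C_*|\beta_1-\beta_2|.$$
Let $\mathcal E_\beta\subset\BB$ be the sets it provides.

\textbf{Step 2. Continuous time.} Define
$$\wM_\beta=\bigcup_{t\in[T,2T]}\wS_\beta(t)\mathcal E_\beta\subset\BB.$$
Put $\MM_\beta=\wM_\beta$ for $\beta>0$, and $\MM_0=\{(u,0):(u,v)\in\wM_0\}$. Since $\wM_0\subset\Gamma$, this agrees with the notation in (P4). Also $\MM_\beta\subset\mathcal X_\beta$.

Every $t\ge T$ can be written as $t=t'+jT$ with $t'\in[T,2T)$ and an integer $j\ge0$. Since $\wS_\beta(T)\mathcal E_\beta\subset\mathcal E_\beta$, it follows that $\wM_\beta$ and $\MM_\beta$ are positively invariant. The same decomposition, \eqref{lipz} and the attraction estimate of Theorem \ref{abstract} give
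\begin{equation}
\dist_{\HH^s}(\wS_\beta(t)\BB,\wM_\beta)\le C3^{-t/T},\qquad t\ge T.\label{attB}
\end{equation}
By \eqref{lipz} and \eqref{lipt}, $\wM_\beta$ is a Lipschitz image of $[T,2T]\times\mathcal E_\beta$. It is therefore compact in $\HH^s$, with dimension at most $1+\log_3(1+6N)$. The same holds for its projection $\MM_0$ when $\beta=0$. This proves (P1) and (P3).

\textbf{Step 3. Dependence on $\beta$.} Let $\beta,\beta'\in[0,\beta_0]$, $x\in\mathcal E_\beta$ and $t\in[T,2T]$. Choose $x'\in\mathcal E_{\beta'}$ with $\|x-x'\|_{\HH^s}\le6C_*|\beta-\beta'|$. By Lemma \ref{lipbeta} and \eqref{lipz},
$$\|\wS_\beta(t)x-\wS_{\beta'}(t)x'\|_{\HH^s}\le C_*|\beta-\beta'|+C\|x-x'\|_{\HH^s}\le C|\beta-\beta'|.$$
This is (P4), and it implies the first case of (P5). For the second case, $\wM_0\subset\BB$ gives
$$\dist^{\rm sym}_{\XX_0^{\beta_1}}(\wM_0,\MM_0)\le C\beta_1^{1/2}.$$
Combine this with (P4) and $\beta_1\le\beta_0^{1/2}\beta_1^{1/2}$.

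\textbf{Step 4. Attraction of energy solutions.} We use the transitivity argument of \cite{FGMZ}. Let $z\in\mathcal B_\beta(R_0)$ and $\alpha\in(0,1)$. By Proposition \ref{attract}, there is $y\in\BB$ with
$$\|S_\beta((1-\alpha)t)z-y\|_{2,\beta}\le Ce^{-\gamma(1-\alpha)t/2}.$$
The solutions starting from $z$ and from $y$ are uniformly bounded in $H^2$. So Lemma \ref{lip} with $r=2$ and \eqref{attB} give, for $\alpha t\ge T$,
$$\dist_{\XX_0^\beta}(S_\beta(t)z,\MM_\beta)\le Ce^{\kappa\alpha t-\gamma(1-\alpha)t/2}+C3^{-\alpha t/T}.$$
This includes $\beta=0$, because $\|\cdot\|_{2,0}$ does not involve the second component. Fix $\alpha$ so small that $\kappa\alpha<\gamma(1-\alpha)/2$. The right-hand side is then at most $Ce^{-\omega t}$ for some $\omega>0$. By Lemma \ref{diss}, $\mathcal B_\beta(R)$ enters $\mathcal B_\beta(R_0)$ by time $t_R$, and its orbit is bounded in terms of $R$. This proves (P2). \qed

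\section{Optimality of the exponents}\label{optimal}

This section proves Theorem \ref{sharp}. Write $P=(A-1)^2-\epsilon$, so that
$$E(u)=\frac12(Pu,u)+\frac14\int_Qu^4dx,\qquad G(u)=-A(Pu+u^3).$$
The set $Z=\{u\in H^2:\mean u=0,\ E(u)\le0\}$ is bounded and weakly closed in $H^2$. Let $g(x)=\cos2\pi x_1$. The assumption on $\epsilon$ means that $(Pg,g)<0$, so there is $\tau_0>0$ with $E(\tau g)<0$ for $0<\tau\le\tau_0$. Put $e_0=-E(\tau_0g)$.

\textbf{Step 1. A sphere without equilibria.} Let $\delta>0$ be the smallest modulus of a negative eigenvalue of $P$. If $u\in Z$ and $G(u)=0$, then $Pu=-\overline{u^3}$, and so
$$\int_Qu^4dx=-(Pu,u)\le\delta^{-1}\|Pu\|^2\le\delta^{-1}\|u\|_{L^\infty}^2\int_Qu^4dx.$$
Thus either $u=0$ or $\|u\|_{L^\infty}^2\ge\delta$. Fix $\ell>0$ with $\ell^2<\min\{\delta,2e_0/\epsilon\}$. There is $c_0>0$ such that
\begin{equation}
\|G(u)\|_{-6}\ge c_0\qquad\text{if }u\in Z\text{ and }\|u\|_{L^\infty}=\ell.\label{c0}
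\end{equation}
Otherwise, a sequence of such $u$ with $\|G(u)\|_{-6}\to0$ would have a subsequence converging weakly in $H^2$ and uniformly on $Q$. Its limit would be an equilibrium in $Z$ with $L^\infty$ norm $\ell$, which is impossible.

\textbf{Step 2. The set $\mathcal N$ meets this sphere.} Let $\phi^\tau$ be the solution with data $(\tau g,0)$, $0\le\tau\le\tau_0$. Both components have zero mean, so by \eqref{energy}
$$\frac\beta2\|\phi^\tau_t(t)\|_{-1}^2+E(\phi^\tau(t))\le E(\tau g)\le0.$$
Since $E(u)\ge-\frac\epsilon2\|u\|_{L^\infty}^2$, we get $\|\phi^{\tau_0}(t)\|_{L^\infty}>\ell$ for all $t$. On the other hand, $\phi^0\equiv0$. By Lemma \ref{lip} and the intermediate value theorem, for each $j\in\mathbb N$ there is $\tau_j\in[0,\tau_0]$ with $\|\phi^{\tau_j}(j)\|_{L^\infty}=\ell$.

The set $\mathcal N$ is compact and attracts these data. So a subsequence of $\boldsymbol\phi^{\tau_j}(j)$ converges in $\HH^2$ to some $(u,v)\in\mathcal N$ with
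$$\mean u=\mean v=0,\qquad\|u\|_{L^\infty}=\ell,\qquad\frac\beta2\|v\|_{-1}^2+E(u)\le0.$$
Let $\phi$ be the solution with data $(u,v)$. For all $t\ge0$ we have $\boldsymbol\phi(t)\in\mathcal N$ and $\phi(t)\in Z$.

\textbf{Step 3. A lower bound for the velocity.} Let $a=\sup_{t\ge0}\|\phi_t(t)\|_{-4}$, which is finite because $\mathcal N$ is compact. For $t\in[0,1]$ we have $\|\phi(t)-u\|_{-4}\le a$. Interpolation with the $H^2$ bound on $Z$ gives
$$\|G(\phi(t))-G(u)\|_{-6}\le C\|\phi(t)-u\|\le Ca^{1/3}.$$
Integrating \eqref{e1} over $[0,1]$ gives $\|\int_0^1G(\phi)\,dt\|_{-6}\le(2\beta_0+1)a$. With \eqref{c0} we obtain
$$c_0\le(2\beta_0+1)a+Ca^{1/3}.$$
Hence $a\ge c_1$ for some $c_1>0$ independent of $\beta$ and $\mathcal N$. It follows that
$$\dist_{\XX_0^\beta}(\mathcal N,H^2\times\{0\})\ge\beta^{1/2}\sup_{t\ge0}\|\phi_t(t)\|_{-1}\ge c_1\beta^{1/2}.$$

\textbf{Step 4. Distance from the graph.} Let $\Theta=\dist_{\HH^2}(\mathcal N,\Gamma)$. If $\Theta\ge1$, then $\Theta\ge\beta/\beta_0$. Suppose that $\Theta<1$. Since $G:H^2\to H^{-4}$ is Lipschitz on the $1$-neighborhood of $Z$,
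$$\beta\|\phi_{tt}(t)\|_{-4}=\|G(\phi(t))-\phi_t(t)\|_{-4}\le C\Theta,\qquad t\ge0.$$
Apply Taylor's formula in $H^{-4}$ on $[t,t+h]$ and use the boundedness of $Z$. This gives a constant $C_2$ such that
$$c_1\le a\le\frac{C_2}h+C_2h\frac\Theta\beta\qquad\text{for all }h>0.$$
The choice $h=2C_2/c_1$ yields $\Theta\ge c_1^2\beta/(4C_2^2)$. \qed

\end{document}
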